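\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\KM}{\mathrm{K}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ec}{\preceq_{\exists}}
\newcommand{\lau}[1]{(\!(#1)\!)}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{defi*}{Definition}
\newtheorem*{cor*}{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\title{An elementary proof of the transfer principle\\ for stably $C_i$ fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

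\begin{document}
\maketitle

\begin{abstract}
\noindent Gambardella and Kartas proved that, for a large class of fields $k$, the $C_i$ property passes from $k$ to all equicharacteristic tame fields with residue field $k$ and divisible value group. Their proof rests on Kuhlmann's Ax--Kochen/Ershov principle. We give a proof that uses only textbook valuation theory, saturated models and the Lang--Nagata theorem. A change of base field makes the ground field spherically complete, and a dimension count on a curve then replaces all analysis of wild ramification. We also recover their applications to Kato--Kuzumaki's conjecture for iterated Laurent series.
\end{abstract}

\tableofcontents

\section*{Introduction}

A field is $C_i$ if every form of degree $d\geq 1$ in more than $d^i$ variables has a non-trivial zero in it. Kato and Kuzumaki \cite{KK} weakened this condition by means of Milnor $\KM$-theory. A field $k$ is $C_i^q$ if, for every finite extension $k'/k$ and every hypersurface $Z\subseteq \mathbf{P}^n_{k'}$ of degree $d$ with $d^i\leq n$, the group $\KM_q(k')$ is generated by the norms from those finite extensions over which $Z$ has a point. They conjectured that $C_i^q$ characterises the fields of cohomological dimension at most $i+q$. This fails for general fields, but it remains a natural question for the fields of arithmetic geometry. Wittenberg \cite{Wit} settled it for $\mathbf{C}\lau{t_1}\lau{t_2}$, and Izquierdo \cite{Izq} for $\mathbf{C}(x_1,\dots,x_n)$ and $\mathbf{C}(x_1,\dots,x_n)\lau{t}$.

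Gambardella and Kartas \cite{GK} recently treated any number of Laurent variables. Their main theorem is a transfer principle for the $C_i$ property, which they deduce from two substantial results. The first is Kuhlmann's Ax--Kochen/Ershov principle for tame fields \cite{Ku}. It depends in turn on the generalized stability theorem \cite{KuI} and on henselian rationality \cite{KuII}, both proved through a close study of wildly ramified extensions. The second is a theorem on elementary extensions of arbitrary ordered abelian groups \cite{BDJT}. The purpose of this article is to prove the transfer principle without quoting any of these results.

\subsection*{Main results}

We call a valued field \emph{divisibly tame} if it is tame and its value group is divisible. This amounts to asking that it be henselian and that all its finite extensions be unramified.

\begin{defi*}[\cite{GK}]
A perfect field $k$ is \emph{stably $C_i$} if all equicharacteristic divisibly tame fields with residue field $k$ are $C_i$.
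\end{defi*}

\begin{thmalpha}\label{thmA}
Let $k$ be a perfect field.
\begin{enumerate}
\item If $k$ is stably $C_i$, then every perfect extension $l/k$ of transcendence degree $j$ is stably $C_{i+j}$.
\item Suppose that $k$ is $C_i$ and is elementarily equivalent, as a field, to a field carrying a non-trivial henselian valuation. Then $k$ is stably $C_i$.
\end{enumerate}
\end{thmalpha}

\noindent This is the transfer principle of \cite{GK}, except that there the valuation in (2) is assumed to be tame. Our proof has no use for that assumption. We also recover the next theorem of \cite{GK} and its applications. They concern the stably uniform $C_i^q$ property (Definition~\ref{def:su}), which implies $C_i^q$.

\begin{thmalpha}\label{thmB}
Let $K$ be the perfection of an equicharacteristic henselian discretely valued field with perfect residue field $k$, and let $i,q\geq 1$. If $k$ has the stably uniform $C_{i-1}^q$ and $C_i^{q-1}$ properties, then $K$ has the stably uniform $C_i^q$ property.
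\end{thmalpha}

\begin{cor*}
Let $k_0$ be algebraically closed. The stably uniform $C_i^q$ property holds for the perfection of $k_0(x_1,\dots,x_n)\lau{t_1}\cdots\lau{t_m}$ when $i+q\geq n+m$, and for the perfection of $\F_p\lau{t_1}\cdots\lau{t_m}$ when $i+q\geq m+1$.
\end{cor*}

\noindent As in \cite{GK}, the assertion about $\F_p$ starts from Kartas's theorem that finite fields are stably $C_1$ \cite{Ka}. We quote that theorem and use it nowhere else. The further results of \cite{GK}, on imperfect and $p$-adic fields, the strong $C_1^q$ property and rationally connected varieties, are not considered here.

\subsection*{Outline of proofs}

\subsubsection*{Proof sketch of Theorem~\ref{thmA}}

The main step is to show that a non-trivially valued divisibly tame field $K$ is existentially closed in every valued extension $L$ with the same residue field. This is a special case of \cite[Theorem~1.4]{Ku}, and we follow Kuhlmann in reducing it to the case where $L$ is the function field of a curve. The hard case is then that of an immediate extension, for which he needs henselian rationality.

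Our observation is that this case can be avoided. Take a saturated elementary extension $K^*\subseteq L^*$ of the \emph{pair} $K\subseteq L$, and let $K'$ be a maximal field between $K$ and $K^*$ with the same value group as $K$. Then $K'$ is spherically complete, and $K'L$ has the same residue field as $K'$. It is enough to find points over $K'$, because $K'\subseteq K^*$. Over $K'$ there are no proper immediate extensions, and finite-dimensional normed spaces have orthogonal bases. Counting the vectors of such bases shows that $K'L$ lies in the henselization of $K'(x)$, for some $x$ whose value is outside the value group of $K'$. This henselization embeds in an elementary extension of $K'$. The argument is the same for all ranks and all characteristics.

It follows that $k$ is stably $C_i$ as soon as it is existentially closed in the residue field of \emph{some} perfect non-trivially valued $C_i$ field over $k$ (Theorem~\ref{thm:criterion}). The idea of testing a single valued field comes from \cite{GK}, where that field must be divisibly tame with residue field exactly $k$. Without these constraints the test field is easy to find: it is a compositum in part (1), and a saturated elementary extension of $k$ in part (2).

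\subsubsection*{Proof sketch of Theorem~\ref{thmB}}

Here we keep the plan of \cite{GK}. Symbols coming from $k$ are norms from unramified extensions, and symbols involving a uniformiser are norms from divisibly tame extensions. To see that these extensions are stably $C_i$, Gambardella and Kartas use Moret-Bailly's version of Greenberg's theorem and a tameness result of Jahnke and Kartas. Lemma~\ref{lem:coarsen}, which we already need for Theorem~\ref{thmA}(2), replaces both.

\subsection*{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} lists the classical facts on which Theorem~\ref{thmA} depends.
\item Section~\ref{sec:ec} contains the change of base field and the dimension count.
\item Section~\ref{sec:stably} gives the proof of Theorem~\ref{thmA}.
\item Section~\ref{sec:KK} treats Theorem~\ref{thmB} and the corollary.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

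\subsection{Valued fields}

For a valued field $(K,v)$ we write $\Oo_K$, $vK$, $Kv$ and $K^h$ for the valuation ring, value group, residue field and henselization. The absolute Galois group of a field $K$ is $G_K$. The following is standard; see \cite{EP} and \cite[Chapter~3]{ADH}.

\begin{fact}\label{fact:val}
Let $(K,v)$ be a valued field.
\begin{enumerate}[label=(\alph*)]
\item Let $x$ be a non-zero element of a valued extension such that $vx$ has infinite order modulo $vK$. Then $v(\sum c_jx^j)=\min_j(vc_j+j\,vx)$ for $c_j\in K$, so $K(x)$ has value group $vK\oplus\Z vx$ and residue field $Kv$. If instead $T$ is a family of elements whose residues $\overline T$ are algebraically independent over $Kv$, then $K(T)$ has value group $vK$ and residue field $Kv(\overline T)$.
\item The extension $K^h/K$ is algebraic and immediate, and it embeds over $K$ in every henselian extension of $K$.
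\item Let $F/K$ be finite, and let $v_1,\dots,v_s$ be the extensions of $v$ to $F$, with ramification indices $e_j$, residue degrees $f_j$ and local degrees $n_j=[(F,v_j)^h:K^h]$. Then $\sum n_j=[F:K]$ and $n_j\geq e_jf_j$. Moreover (Ostrowski), $n_j/(e_jf_j)$ is a power of the characteristic exponent of $Kv$.
\item (Krull) There is an immediate extension of $K$ which is \emph{maximal}, that is, has no proper immediate extension. A maximal field is henselian, and each of its finite extensions has degree $ef$. Hahn series fields are maximal.
\end{enumerate}
\end{fact}

\subsection{Existential closedness and the \texorpdfstring{$C_i$}{Ci} property}

The language of valued fields is the language of rings together with a predicate for $vx\leq vy$. In either language, $K\ec L$ means that every existential sentence with parameters in $K$ which holds in $L$ also holds in $K$. This relation is transitive and can be checked on finitely generated subextensions of $L/K$. It holds whenever $L$ embeds over $K$ in an elementary extension of $K$.

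The $C_i$ property is preserved by elementary equivalence. It descends to existentially closed subfields. It also descends to residue fields, since one can lift a form and reduce a suitably scaled zero.

\begin{fact}[Lang--Nagata \cite{La,Na}]\label{fact:LN}
An extension of transcendence degree at most $j$ of a $C_i$ field is $C_{i+j}$.
\end{fact}

\subsection{Tame fields with divisible value group}

A henselian field is \emph{tame} if each finite extension has degree $ef$, separable residue field extension, and $e$ prime to the residue characteristic exponent. If the value group is divisible, then $e$ is always $1$. Thus, for a henselian field $K$, the following are equivalent:
\begin{itemize}
\item $K$ is divisibly tame;
\item every finite extension of $K$ is unramified, that is, generated by a root of a monic polynomial over $\Oo_K$ with irreducible separable reduction;
\item $K$ is perfect and the surjection $G_K\to G_{Kv}$ is injective.
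\end{itemize}
These conditions force $Kv$ to be perfect, and the second shows that they pass to elementary extensions. By Fact~\ref{fact:val}(d), they hold for $k\lau{t^{\Q}}$ when $k$ is perfect. The next lemma is well known; part (b) is a case of \cite[Lemma~3.7]{Ku}.

\begin{lemma}\label{lem:basic}
Let $(L,v)$ be a valued field.
\begin{enumerate}[label=(\alph*)]
\item If $Lv$ is perfect, then $L$ has a divisibly tame extension with residue field $Lv$.
\item Let $L$ be divisibly tame, and let $E$ be a relatively algebraically closed subfield with $Lv/Ev$ algebraic. Then $E$ is divisibly tame and $Ev=Lv$.
\item If $L$ is perfect and henselian, then every subfield of $\Oo_L$ is contained in a subfield of $\Oo_L$ which maps isomorphically onto $Lv$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $va$ is not divisible by a prime $\ell$, then adjoining an $\ell$-th root of $a$ gives an extension with $e=\ell$ and $f=1$. So an algebraic extension which is maximal among those with residue field $Lv$ has divisible value group. Apply Fact~\ref{fact:val}(d) to it.

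(b) The field $E$ is perfect and henselian, and $G_L\to G_E$ is surjective. The composite $G_L\to G_E\to G_{Ev}$ is injective, because it also factors as $G_L\cong G_{Lv}\hookrightarrow G_{Ev}$. Hence $G_E\to G_{Ev}$ is injective and $G_{Lv}=G_{Ev}$. Thus $E$ is divisibly tame, $Ev$ is perfect, and $Lv=Ev$.

(c) Enlarge the given subfield to a maximal subfield $k$ of $\Oo_L$. By maximality, $Lv/k$ is algebraic and $k$ is relatively algebraically closed in $L$. In particular $k$ is perfect. Hensel's lemma therefore lifts each element of $Lv$ to a root of its minimal polynomial over $k$, and this root lies in $k$.
\end{proof}

\section{Existential closedness of divisibly tame fields}\label{sec:ec}

\subsection{Spherically complete fields}

By a \emph{ball} in $K$ we mean a set
\[
B(a,S)=\{c\in K : v(c-a)>\gamma \text{ for all }\gamma\in S\},\qquad a\in K,\quad S\subseteq vK.
\]
We say that $K$ is \emph{spherically complete} if every chain of balls has a common point. The use of saturation to find such points goes back to Ax and Kochen.

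\begin{lemma}\label{lem:base}
Let $K$ be divisibly tame with value group $\Gamma$, and let $K^*$ be a $(2^{|K|})^+$-saturated elementary extension. Then there is a spherically complete divisibly tame field $K'$ with
\[
K\subseteq K'\subseteq K^*,\qquad vK'=\Gamma,\qquad K'v=K^*v .
\]
\end{lemma}

\begin{proof}
By Zorn's lemma, choose $K'$ maximal among the intermediate fields with value group $\Gamma$. A divisible value group does not grow when one adjoins an algebraic element, or an element with transcendental residue. Hence Lemma~\ref{lem:basic}(b) applies, and $K'$ is divisibly tame with $K'v=K^*v$.

\medskip\noindent\emph{Claim.} For every $a\in K^*\setminus K'$ there is $b\in K'$ with $v(a-b)\notin\Gamma$.

\smallskip\noindent
By maximality, $v(g(a))\notin\Gamma$ for some non-zero $g\in K'[X]$. So $v(a-\beta)\notin\Gamma$ for some root $\beta$ of $g$ in an algebraic closure of $K^*$. The extension $K'(\beta)/K'$ is unramified, so it has a basis $1=\omega_1,\dots,\omega_r$ of units whose residues are linearly independent over $K'v=K^*v$. Write $\beta=\sum b_j\omega_j$ with $b_j\in K'$. Then
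\[
v(a-\beta)=\min\{v(a-b_1),vb_2,\dots,vb_r\}.
\]
The minimum is not in $\Gamma$, so it equals $v(a-b_1)$. This proves the claim.

\medskip
Now let $B(a_\lambda,S_\lambda)$ be a chain of balls in $K'$. Nested balls with the same $S$ coincide, so the chain has at most $2^{|\Gamma|}$ members. By saturation there is $a\in K^*$ with $v(a-a_\lambda)>\gamma$ for all $\lambda$ and all $\gamma\in S_\lambda$. If $a\in K'$ we are done. Otherwise take $b$ as in the claim. If we had $v(b-a_\lambda)\leq\gamma$ for some $\gamma\in S_\lambda$, then $v(a-b)=v(b-a_\lambda)$ would lie in $\Gamma$. Hence $b$ belongs to every ball of the chain.
\end{proof}

A \emph{norm} on a $K$-vector space $V$ is a map $\mu\colon V\to\Lambda\cup\{\infty\}$, where $\Lambda\supseteq vK$ is an ordered abelian group, such that $\mu(z)=\infty$ only for $z=0$, $\mu(cz)=vc+\mu(z)$, and $\mu(z+z')\geq\min\{\mu(z),\mu(z')\}$. Non-zero vectors $z_j$ are \emph{orthogonal} if $\mu(\sum c_jz_j)=\min_j\mu(c_jz_j)$ for all $c_j\in K$. We recall the proof of a classical lemma (see \cite{BCK}).

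\begin{lemma}\label{lem:orth}
In a finite-dimensional normed space over a spherically complete field, every orthogonal family extends to an orthogonal basis.
\end{lemma}

\begin{proof}
Let $W$ be the span of the family and let $z\notin W$. For $w\in W$ put
\[
D_w=\{w'\in W:\mu(z-w')\geq\mu(z-w)\}=\{w'\in W:\mu(w'-w)\geq\mu(z-w)\}.
\]
By the first description these sets form a chain. By the second, each is a product of balls in the orthogonal coordinates of $W$. So they have a common point $w_0$. The vector $z'=z-w_0$ satisfies $\mu(z'+w)\leq\mu(z')$, and hence $\mu(z'+w)=\min\{\mu(z'),\mu(w)\}$, for all $w\in W$. Add $z'$ to the family and repeat.
\end{proof}

\subsection{A dimension count}

The following statement is a special case of the stability theorem \cite{KuI}. Comparing dimensions of spaces of functions of bounded degree is a classical way to prove stability; compare \cite[\S5.3.2]{BGR}. Over a spherically complete field it needs no further preparation.

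\begin{proposition}\label{prop:count}
Let $K$ be spherically complete, with divisible value group $\Gamma$ and residue field $k$. Let $(F,v)$ be a finitely generated valued extension of transcendence degree $1$ with $Fv=k$. Then $F^h=K(x)^h$ for some $x\in F^\times$ with $vx\notin\Gamma$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:orth}, some $z\in F^\times$ is orthogonal to $1$. As $Fv=k$, this forces $vz\notin\Gamma$. The group $vF/\Gamma$ is torsion-free and contains $vK(z)/\Gamma\cong\Z$ with finite index, so it is infinite cyclic. Choose $x$ with $vF=\Gamma\oplus\Z vx$, and put $E=K(x)$ and $n=[F:E]$. Let $v=v_1,\dots,v_s$ be the extensions of $v|_E$ to $F$. They take values in $\Gamma\oplus\Q vx$, and $e_1=f_1=1$ in the notation of Fact~\ref{fact:val}(c). It suffices to prove that
\begin{equation}\label{eq:ef}
n\leq\sum_{j=1}^s e_jf_j .
\end{equation}
Indeed, this gives $n_j=e_jf_j$ for every $j$, and in particular $[F^h:E^h]=1$.

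Choose a basis $y_1,\dots,y_n$ of $F/E$. After multiplying it by a common denominator, we may assume that its structure constants lie in $K[x]$. Let $c$ bound their degrees. For $m\geq1$, consider the $K$-vector space
\[
V_m=K[x]_{<m}\,y_1\oplus\dots\oplus K[x]_{<m}\,y_n
\]
of dimension $mn$, with the norm $\mu=\min_jv_j$. Let $0\neq z\in V_m$, and let $T^n+a_1T^{n-1}+\dots+a_n$ be its characteristic polynomial over $E$. Then $a_r\in K[x]$ has degree at most $r(m+c)$. The values of the roots are the $v_j(z)$, so the Newton polygon gives $\mu(z)=\min_r v(a_r)/r$. By Fact~\ref{fact:val}(a),
\[
\mu(z)\in\Gamma+\rho\,vx\qquad\text{for some }\rho\in\Q\cap[0,m+c].
\]

Take an orthogonal basis of $V_m$, scaled so that each of its vectors has norm $\rho\,vx$ for some such $\rho$. By orthogonality, the basis vectors with a given $\rho$ have $k$-linearly independent images in
\[
\bigoplus_{j=1}^s\ \{z\in F: v_jz\geq\rho\,vx\}\big/\{z\in F:v_jz>\rho\,vx\}.
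\]
The $j$-th summand has dimension at most $f_j$ over $k$, and it is zero unless $e_j\rho\in\Z$. Summing over $\rho$, we obtain
\[
mn\leq\sum_{j=1}^s f_j\bigl(e_j(m+c)+1\bigr).
\]
Dividing by $m$ and letting $m\to\infty$ gives \eqref{eq:ef}.
\end{proof}

\subsection{Descending solutions}

\begin{proposition}\label{prop:ec}
Let $K$ be a non-trivially valued divisibly tame field, and let $L$ be a valued extension with $Lv=Kv$. Then $K\ec L$ as valued fields.
\end{proposition}

\begin{proof}
\textbf{Step 1:} $K$ is spherically complete and $\operatorname{trdeg}(L/K)\leq1$.

We may assume that $L/K$ is finitely generated. If it is algebraic, then it is unramified and $L=K$. Otherwise $L\subseteq K(x)^h$ with $vx\notin vK$, by Proposition~\ref{prop:count}. The order on $vK$ is dense without endpoints, so some elementary extension $K^*$ of $K$ contains an element $x'\neq 0$ such that $vx'$ and $vx$ define the same cut in $vK$. As $vK$ is divisible, this cut determines the order on $vK\oplus\Z vx$. By Fact~\ref{fact:val}(a) and (b), $x\mapsto x'$ extends to a $K$-embedding of valued fields $K(x)^h\to K^*$.

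\smallskip\noindent
\textbf{Step 2:} $K$ is arbitrary and $\operatorname{trdeg}(L/K)\leq1$.

Expand the valued field $L$ by a predicate for $K$, and let $(L^*,K^*)$ be a $(2^{|K|})^+$-saturated elementary extension of this structure. Equality of the two residue fields is a first-order condition, so $L^*v=K^*v$. Let $K'\subseteq K^*$ be given by Lemma~\ref{lem:base}. The compositum $K'L$ lies between $K'$ and $L^*$, so its residue field is $K'v$. Step 1 gives $K'\ec K'L$. Thus an existential sentence over $K$ which holds in $L$ holds successively in $K'L$, in $K'$, in $K^*$ and in $K$.

\smallskip\noindent
\textbf{Step 3:} The general case.

By Lemma~\ref{lem:basic}(a) we may assume that $L$ is divisibly tame. Let $a_1,\dots,a_r\in L$ be witnesses for an existential sentence over $K$. Let $K_j$ be the relative algebraic closure of $K(a_1,\dots,a_j)$ in $L$. By Lemma~\ref{lem:basic}(b), each $K_j$ is divisibly tame with residue field $Kv$. Step 2 gives $K\ec K_1\ec\cdots\ec K_r$.
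\end{proof}

If we forget the valuation in the conclusion, the residue field may be allowed to grow.

\begin{cor}\label{cor:ec}
Let $K$ be a non-trivially valued divisibly tame field with residue field $k$. Let $L$ be a valued extension such that $Lv$ is perfect and $k\ec Lv$. Then $K\ec L$ as fields.
\end{cor}

\begin{proof}
Again we may assume that $L$ is divisibly tame. Let $T$ lift a transcendence basis of $Lv/k$, and let $E$ be the relative algebraic closure of $K(T)$ in $L$. Then $E\ec L$ by Lemma~\ref{lem:basic}(b) and Proposition~\ref{prop:ec}. It remains to prove $K\ec F$, as fields, when $F\subseteq E$ is finite over $K(T_0)$ for a finite set $T_0\subseteq T$.

The field $Fv$ is finitely generated over the perfect field $k$, so it is the function field of a smooth affine $k$-variety. This variety has a point over $Lv$, hence a point over $k$. Expansion in local parameters at that point embeds $Fv$ in some $k\lau{u_1}\cdots\lau{u_r}$. Thus $Fv$ has a valuation which is trivial on $k$ and has residue field $k$. Its composite with $v$ is a valuation on $F$ which extends that of $K$ and has residue field $k$. Apply Proposition~\ref{prop:ec} to this valuation.
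\end{proof}

\section{Stably \texorpdfstring{$C_i$}{Ci} fields}\label{sec:stably}

\subsection{A criterion}

\begin{thm}\label{thm:criterion}
Let $k\subseteq M$ be perfect fields, and let $v$ be a non-trivial valuation on $M$ which is trivial on $k$. If $M$ is $C_i$ and $k\ec Mv$, then $k$ is stably $C_i$.
\end{thm}

\begin{proof}
By Fact~\ref{fact:LN} we may replace $M$ by its henselization. Let $K$ be an equicharacteristic divisibly tame field with residue field $k$. If its valuation is trivial, then $K=k$ is $C_i$ because $Mv$ is. Otherwise, regard $k$ as a subfield of $K$ by Lemma~\ref{lem:basic}(c), and choose $t\in K^\times$ of positive value.

We first embed $K$ in an elementary extension of $M$, by an argument in the style of \cite{AF}. Let $K_1$ be the relative algebraic closure of $k(t)$ in $K$. By Lemma~\ref{lem:basic}(b) and Proposition~\ref{prop:ec}, we have $K_1\ec K$ as valued fields. So an existential sentence over $k$ which holds in the valued field $K$ already holds in some finite extension $F\subseteq K_1$ of $k(t)$. Proposition~\ref{prop:count}, applied to the trivially valued field $k$, gives $F\subseteq k(x)^h$, and we may take $vx>0$. Sending $x$ to any non-zero element of positive value embeds $k(x)^h$ in $M$. Hence the sentence holds in $M$. By compactness, the valued field $K$ embeds over $k$ in an elementary extension $M^*$ of $(M,v)$.

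Now $k\ec Mv\preceq M^*v$, and these fields are perfect. Corollary~\ref{cor:ec} gives $K\ec M^*$ as fields. Since $M^*$ is $C_i$, so is $K$.
\end{proof}

\subsection{The transition theorem}

\begin{proof}[Proof of Theorem~\ref{thmA}(1)]
The field $k\lau{t^{\Q}}$ is $C_i$ by hypothesis. Its compositum $M$ with $l$ inside $l\lau{t^{\Q}}$ is perfect, and is $C_{i+j}$ by Fact~\ref{fact:LN}. The $t$-adic valuation on $M$ has residue field $l$. Apply Theorem~\ref{thm:criterion} to $l\subseteq M$.
\end{proof}

\subsection{Fields elementarily equivalent to henselian fields}

\begin{lemma}\label{lem:coarsen}
Let $k\preceq M$ be an elementary extension of perfect fields. Let $u$ be a non-trivial henselian valuation on $M$ such that $(M,u)$ is $|k|^+$-saturated. Let $v$ be the coarsening of $u$ by the convex hull of $u(k^\times)$. Then $v$ is non-trivial, it is trivial on $k$, and $k\ec Mv$.
\end{lemma}

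\begin{proof}
By saturation some element of $uM$ exceeds all of $u(k^\times)$, so $v$ is non-trivial. It is trivial on $k$ by construction, and it is henselian because it coarsens $u$. By Lemma~\ref{lem:basic}(c), the field $Mv$ embeds over $k$ in $M$, which is an elementary extension of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(2)]
Let $(M,u)$ be a $|k|^+$-saturated elementary extension of the given henselian valued field. As $k\equiv M$, saturation provides an elementary embedding of fields $k\to M$. In particular $M$ is perfect and $C_i$. Apply Lemma~\ref{lem:coarsen} and Theorem~\ref{thm:criterion}.
\end{proof}

The same lemma yields the Greenberg-type statement of \cite{GK} that is needed in the next section. The method is the ultraproduct approach to approximation of \cite{BDLD}.

\begin{proposition}\label{prop:greenberg}
Let $R$ be an equicharacteristic henselian discrete valuation ring whose residue field $k$ is $C_i$. Then the perfection $K$ of its fraction field is stably $C_{i+1}$.
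\end{proposition}

\begin{proof}
By Theorem~\ref{thmA}(2), it suffices to show that $K$ is $C_{i+1}$. Let $u$ be the valuation of $K$, let $t$ be a uniformiser of $R$, and let $f$ be a form of degree $d$ over $K$ in more than $d^{i+1}$ variables. After scaling $f$ and, in positive characteristic, applying a power of the Frobenius automorphism to its coefficients, we may assume that $f$ is defined over $R$.

For each $N\geq 1$, Cohen's structure theorem gives $R/t^N\cong k[t]/t^N$. Lift $f \bmod t^N$ to a form over $k[t]$. By Fact~\ref{fact:LN}, the lift has a zero over $k[t]$ which is not divisible by $t$. So there is a vector $z$ over $R$ with $\min_j u(z_j)=0$ and $u(f(z))\geq N\,u(t)$. In a $|K|^+$-saturated elementary extension $M$ of $(K,u)$, one vector $z$ satisfies these conditions for all $N$. Let $v$ be the valuation that Lemma~\ref{lem:coarsen} attaches to $K\preceq M$. The $v$-residue of $z$ is a non-trivial zero of $f$ over $Mv$, and $K\ec Mv$.
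\end{proof}

\section{Applications to Kato--Kuzumaki's conjecture}\label{sec:KK}

We use only the formal properties of Milnor $\KM$-theory \cite[\S\S7.1, 7.3]{GS}. The product is graded commutative, with $\{t,t\}=\{-1,t\}$, and $\KM_q$ commutes with directed unions of fields. Norms are transitive and satisfy the projection formula. The norm $\Nm_{k'/k}$ commutes with restriction to an extension $E/k$ when $k'\otimes_kE$ is a field.

\begin{defi}[\cite{GK}]\label{def:su}
A class in $\KM_q(k)$ is a \emph{universal norm} of an algebraic extension of $k$ if it is a norm from every finite subextension. The field $k$ has the \emph{stably uniform $C_i^q$ property} if, for each finite extension $k'/k$, there is a set $\Delta\subseteq\KM_q(k')$ such that
\begin{itemize}
\item $\Delta$ generates $\KM_q(k')/d$ for every $d\geq1$, and
\item each element of $\Delta$ is a universal norm of some stably $C_i$ algebraic extension of $k'$.
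\end{itemize}
\end{defi}

\noindent This implies $C_i^q$. Indeed, the norms attached to a hypersurface in the $C_i$ range include $\Delta$, and they include $e\,\KM_q(k')$, where $e$ is the degree of any closed point.

\subsection{General transfer result}

\begin{lemma}\label{lem:norms}
Let $k$ be perfect, and let $\alpha\in\KM_q(k)$ be a universal norm of $k_1/k$.
\begin{enumerate}[label=(\alph*)]
\item If $k$ is relatively algebraically closed in $E$, then $\alpha|_E$ is a universal norm of $k_1E/E$.
\item If $\beta\in\KM_r(k)$ and $\beta|_{k_1}$ is a universal norm of $k_2/k_1$, then $\{\alpha,\beta\}$ is a universal norm of $k_2/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each finite subextension lies in a field $k'E=k'\otimes_kE$, with $k'\subseteq k_1$ finite over $k$.

(b) Let $l\subseteq k_2$ be finite over $k$. The class $\beta|_{k_1}$ is a norm from $lk_1$. So for a large enough finite subextension $k'$ of $k_1/k$, we have $[lk':k']=[lk_1:k_1]$ and $\beta|_{k'}=\Nm_{lk'/k'}(\beta')$ for some $\beta'$. Write $\alpha=\Nm_{k'/k}(\alpha')$. Then $\Nm_{lk'/k}\{\alpha',\beta'\}=\Nm_{k'/k}\{\alpha',\beta\}=\{\alpha,\beta\}$.
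\end{proof}

The next lemma and the deduction of Theorem~\ref{thmB} follow \cite{GK}.

\begin{lemma}\label{lem:unif}
Let $K$ be the perfection of an equicharacteristic henselian discretely valued field with uniformiser $t$ and perfect residue field $k$. Then $t$ is a universal norm of a divisibly tame algebraic extension $T/K$ with residue field $k$.
\end{lemma}

\begin{proof}
Let $p$ be the characteristic exponent. Choose compatible $n$-th roots $s_n$ of $-t$ for $n$ prime to $p$. The minimal polynomial of $s_n$ is $X^n+t$, so $\Nm_{K(s_n)/K}(-s_n)=t$. The field $K_\infty=\bigcup_n K(s_n)$ has value group $\Q$ and residue field $k$. By Lemma~\ref{lem:basic}(a) and (b), it has a divisibly tame algebraic extension $T$ with residue field $k$.

Let $l\subseteq T$ be finite over $K$. The extension $lK_\infty/K_\infty$ is immediate, so its degree is a power $p^r$ by Fact~\ref{fact:val}(c). Hence $[l(s_n):K(s_n)]=p^r$ for a suitable $n$. The element $(-s_n)^{1/p^r}$ lies in the perfect field $K(s_n)$, and its norm from $l(s_n)$ to $K$ is $t$.
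\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Finite extensions of $K$ satisfy the same hypotheses, so it is enough to find the set $\Delta$ for $K$ itself. Let $t$ be a uniformiser of the discretely valued field, let $p$ be the characteristic exponent, and regard $k$ as a subfield of $K$ by Lemma~\ref{lem:basic}(c). We have
\[
K^\times=k^\times\cdot t^{\Z[1/p]}\cdot(1+\mathfrak m_K),
\]
and the last factor is divisible because $K$ is perfect and henselian. So $k^\times$ and $t$ generate $K^\times$ modulo $d$-th powers, for every $d\geq 1$. Let $\Delta_q\subseteq\KM_q(k)$ and $\Delta_{q-1}\subseteq\KM_{q-1}(k)$ be given by the two hypotheses on $k$. Then $\KM_q(K)/d$ is generated by the classes
\[
\beta|_K\quad(\beta\in\Delta_q)\qquad\text{and}\qquad\{\alpha|_K,t\}\quad(\alpha\in\Delta_{q-1}).
\]
For an algebraic extension $k_1/k$, the field $k_1K$ is the unramified extension of $K$ with residue field $k_1$. It is therefore the perfection of a henselian discretely valued field with uniformiser $t$ and residue field $k_1$.

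A class $\beta\in\Delta_q$ is a universal norm of some stably $C_{i-1}$ extension $k_1/k$. By Lemma~\ref{lem:norms}(a), $\beta|_K$ is a universal norm of $k_1K$. This field is stably $C_i$ by Proposition~\ref{prop:greenberg}.

A class $\alpha\in\Delta_{q-1}$ is a universal norm of some stably $C_i$ extension $k_1/k$. Let $T/k_1K$ be given by Lemma~\ref{lem:unif}. By Lemma~\ref{lem:norms}, $\{\alpha|_K,t\}$ is a universal norm of $T/K$. The field $T$ is divisibly tame with residue field $k_1$, so it is $C_i$. By Theorem~\ref{thmA}(2) it is stably $C_i$.
\end{proof}

Say that a perfect field satisfies $(U_N)$ if it is stably $C_N$ and has the stably uniform $C_i^q$ property for all $i,q\geq0$ with $i+q\geq N$. The case $q=0$ of the second condition follows from the first: by Theorem~\ref{thmA}(1), one can take $\Delta=\{1\}$ and the trivial extension.

\begin{cor}\label{cor:induct}
If the perfection of a field $F$ satisfies $(U_N)$, then the perfection of $F\lau t$ satisfies $(U_{N+1})$.
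\end{cor}

\begin{proof}
Call these perfections $k$ and $K$, and let $p$ be the characteristic exponent. Then $K$ is also the perfection of $\bigcup_rF^{1/p^r}\lau t$, a henselian discretely valued field with residue field $k$. By Proposition~\ref{prop:greenberg}, $K$ is stably $C_{N+1}$. Theorem~\ref{thmB} covers the pairs with $i,q\geq1$.

Let $i=0$ and $q\geq N+1$, and take $\Delta_{q-1}$ from the stably uniform $C_0^{q-1}$ property of $k$. As $C_0$ fields are algebraically closed, each $\alpha\in\Delta_{q-1}$ is a norm from every finite extension of $k$. Given $a\in k^\times$, choose $b$ with $b^d=a$ and write $\alpha=\Nm_{k(b)/k}(\alpha')$. Then $\{\alpha,a\}=d\,\Nm_{k(b)/k}\{\alpha',b\}$. Hence $\KM_q(k)/d=0$, and the same holds for the finite extensions of $k$. The proof of Theorem~\ref{thmB} now applies with $\Delta_q=\emptyset$.
\end{proof}

\subsection{Function fields}

The following is proved in \cite{GK} by an argument of Izquierdo \cite[Theorem~2.2]{Izq}, which uses the $C_0^q$ property of function fields. If the entries of a symbol are treated one at a time, Tsen's theorem is enough.

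\begin{proposition}\label{prop:ff}
A perfect field $k$ of transcendence degree at most $n$ over an algebraically closed field $k_0$ satisfies $(U_n)$.
\end{proposition}

\begin{proof}
A divisibly tame field with residue field $k_0$ is algebraically closed. So $k_0$ is stably $C_0$, and $k$ is stably $C_n$ by Theorem~\ref{thmA}(1). Finite extensions of $k$ satisfy the same hypothesis. It thus suffices to show that every symbol $\{a_1,\dots,a_q\}$ is a universal norm of a stably $C_{\max(n-q,0)}$ algebraic extension. We use induction on $q$. If $q=0$ or $k=k_0$, the trivial extension works.

Otherwise, choose a relatively algebraically closed subfield $l\subseteq k$ which contains $k_0(a_1)$ and has transcendence degree $1$ over $k_0$. It is perfect and $C_1$. For $l'/l$ of degree $e$, the form $\Nm_{l'/l}(X)-a_1Y^e$ in $e+1$ variables has a non-trivial zero, so $a_1$ is a norm from $l'$. By Lemma~\ref{lem:norms}(a), $a_1$ is a universal norm of $\overline l k/k$. The field $\overline lk$ has transcendence degree at most $n-1$ over $\overline l$. Apply the induction hypothesis to $\{a_2,\dots,a_q\}$ over $\overline lk$, and conclude by Lemma~\ref{lem:norms}(b).
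\end{proof}

\noindent By Corollary~\ref{cor:induct}, the perfection of $k_0(x_1,\dots,x_n)\lau{t_1}\cdots\lau{t_m}$ satisfies $(U_{n+m})$. This is the first assertion of the corollary in the introduction.

\subsection{Finite fields}

By \cite[Theorem~1.1.2]{Ka}, every divisibly tame field with finite residue field is $C_1$. Thus $\F_p$ is stably $C_1$. Norms between finite fields are surjective on multiplicative groups. By the projection formula, every symbol of length $q\geq1$ over a finite field is therefore a universal norm of $\overline{\F}_p$. So $\F_p$ satisfies $(U_1)$, and Corollary~\ref{cor:induct} shows that the perfection of $\F_p\lau{t_1}\cdots\lau{t_m}$ satisfies $(U_{m+1})$. This is the second assertion.

\end{document}
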